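# Besov–Laplace posteriors attain the minimax rate at every positive smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giordano proved that a Besov–Laplace prior estimates a positive density in $B^s_{11}([0,1]^d)$ at the minimax rate in total variation, provided that $s>d$ and the prior is rescaled and has regularity exactly $s-d$. For the exponential link we prove the same rate for every $s>0$, uniformly over balls of the larger space $B^s_{1\infty}$, and for every prior regularity. In particular, the smoothness-matching prior without rescaling is optimal, which answers a question of Giordano. A data-driven scale adapts to $s$ with no logarithmic loss. With the Haar basis no upper or lower bound on the density is needed, and all densities of bounded variation are covered. In Hellinger distance, by contrast, the matching prior is polynomially suboptimal.

## 1. Introduction

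### Setting

Let $X_1,\dots,X_n$ be i.i.d. with density $p_0$ on $\Omega=[0,1]^d$, and let $\mathbb P_n$ be their empirical measure. Balls $B(x,r)\subset\Omega$ are taken in the maximum norm.

Let $(\psi_k)$ be an orthonormal tensor-product basis of $S$-regular boundary-corrected Daubechies wavelets [14, §4.3], or the Haar basis, for which we put $S=1$. The index $k$ has level $l_k$. The coarsest scaling functions, of resolution $j_0$, are assigned level $j_0-1$. For some $A\ge1$ the following standard properties hold.

* **(W1)** $\psi_k$ vanishes outside $I_k=B(x_k,A2^{-l_k})$, and $|\psi_k|\le A2^{l_kd/2}$. There are $\asymp2^{ld}$ indices of level $l$, and their sets $I_k$ have uniformly bounded overlap.
* **(W2)** For $j\ge j_0$, the projection kernel $K_j(x,y)=\sum_{l_k<j}\psi_k(x)\psi_k(y)$ reproduces constants, and $|K_j(x,y)|\le C2^{jd}\mathbf 1\{|x-y|\le2A2^{-j}\}$.

For $0<s<S$ the Besov norm is
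$$\|f\|_{B^s_{1\infty}}=\sup_l2^{l(s-d/2)}\sum_{l_k=l}|\langle f,\psi_k\rangle|.$$
The $B^s_{11}$ norm has a sum in place of the supremum. The space $B^s_{1\infty}$ contains every $B^s_{pq}$ with $p,q\ge1$. Put $r_n=n^{-s/(2s+d)}$ and
$$\mathcal P(s,R,M)=\{\text{densities }p_0:\ \|p_0\|_{B^s_{1\infty}}\le R,\ M^{-1}\le p_0\le M\}.$$
For $M>1$ and $R>\|1\|_{B^s_{1\infty}}$, the minimax $L^1$ rate over this class is $r_n$ (see [17, Ch. 10]).

The Besov–Laplace prior $\Pi_{\alpha,\tau}$, with regularity $\alpha>0$ and scale $\tau>0$, is the law of
$$p=\frac{e^w}{\int e^w},\qquad w=\sum_k\theta_k\psi_k,\qquad\theta_k=\tau2^{-l_k(\alpha+d/2)}\xi_k,$$
where the $\xi_k$ are i.i.d. standard Laplace variables [18]. We write $E^X$ for posterior expectation, $E_0$ for expectation over the sample, and $\mathbb E=E_0E^X$.

### Previous results

Agapiou, Dashti and Helin [3] obtained optimal rates for these priors in white noise, and suboptimal rates in density estimation. The best result I know of for them in density estimation is Giordano's [15, Theorem 1]. It gives the total variation rate $r_n$ at a positive $p_0\in B^s_{11}$ when
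$$s>d,\qquad\alpha=s-d,\qquad\tau=n^{-d/(2s+d)}.\tag{1}$$
Giordano also proves hierarchical adaptation over $s>d$, using a Lipschitz link bounded away from zero. His Remark 2 asks whether undersmoothing and rescaling are necessary. The condition $s>d$ forces $p_0$ to be continuous, so it excludes the jumps that motivate these priors.

Later work on classification and intensity estimation [11, 12] keeps the tuning (1). More is known in the Gaussian white noise model, where the likelihood factorises over coefficients:

* Agapiou and Savva [4] prove adaptation for Laplace priors when $s>d=1$.
* Dolera, Favaro and Giordano [10] state the $L^2$ rate $r_n$ for $\Pi_{s,1}$ at a fixed truth in $B^s_{11}$, $s>d/2$. We do not use this statement; compare Theorem 4.
* Agapiou, Castillo and Egels [2] obtain adaptive Besov rates, including in $L^1$, for heavy-tailed priors and up to logarithms. The density results for those priors in [1] concern tempered posteriors.

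### New results

**Theorem 1.** Let $0<s<S$, let $\alpha>0$ be arbitrary, and let $\tau\asymp n^{(\alpha-s)/(2s+d)}$. For all $R,M$ there is $C$ such that, under the prior $\Pi_{\alpha,\tau}$,
$$\sup_{p_0\in\mathcal P(s,R,M)}\mathbb E\|p-p_0\|_1\le Cr_n,\qquad\sup_{p_0\in\mathcal P(s,R,M)}E_0\Pi\big(\|p-p_0\|_1>Cr_n\mid X\big)\to0.$$

A positive density in $B^s_{11}$ with $s>d$ belongs to some $\mathcal P(s,R,M)$. So for the exponential link, Giordano's theorem is contained in the case $\alpha=s-d$. The case $\alpha=s$, $\tau=1$ shows that neither undersmoothing nor rescaling is necessary in total variation.

**Theorem 2.** Use the Haar basis. Let $\alpha>0$, $0<b\le1$ and $\tau=n^{-1/2}b^{-\alpha-d/2}$. For every $n$ and **every** density $p_0$,
$$\mathbb E\|p-p_0\|_1\le C(\alpha,d)\Big\{(nb^d)^{-1/2}+\sum_{l:\,2^{-l}\le b}\|p_0-K_lp_0\|_1\Big\}.$$

Taking $b\asymp n^{-1/(2s+d)}$ gives the rate $r_n$ over
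$$\mathcal H(s,R)=\{\text{densities }p_0:\ \|p_0-K_lp_0\|_1\le R2^{-ls}\text{ for all }l\ge0\}.$$
These classes contain all densities in a ball of $B^s_{1\infty}$ when $s<1$. By the Poincaré inequality, they contain all densities in a ball of $BV$ when $s=1$. The densities may be unbounded and may vanish on open sets.

For adaptation, fix any $\alpha>0$. Let $i,j$ range over $\{j_0,\dots,j_0+\lceil\log_2n\rceil\}$ and put $\varepsilon_j=(2^{jd}/n)^{1/2}$. Let $E^X_j$ be posterior expectation for the scale $\tau_j=n^{-1/2}2^{j(\alpha+d/2)}$. Let $C_0$ be a constant, depending only on the basis, with $K_i(x,x)\le C_0^22^{id}$ and $\int|K_i(x,y)|\,dy\le C_0$. Let $\hat\jmath$ be the smallest minimiser of
$$\Gamma(j)=4C_0\varepsilon_j+\max_{i\ge j}\big\{E_j^X\|p-K_i\mathbb P_n\|_1-2C_0\varepsilon_i\big\}.$$

**Theorem 3.** For all $0<s<S$ and all $R,M$,
$$\sup_{p_0\in\mathcal P(s,R,M)}E_0E^X_{\hat\jmath}\|p-p_0\|_1\le Cr_n.$$
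For the Haar basis the same holds over every $\mathcal H(s,R)$.

The last theorem gives the other half of the answer to Giordano's question. Let $d_H$ be the Hellinger distance.

**Theorem 4.** In the setting of Theorem 1, suppose $\alpha>s-d$. There are $c>0$ and densities $p_{0,n}$, bounded in $B^s_{11}$ and converging uniformly to $1$, such that under sampling from $p_{0,n}$,
$$E_0\Pi\big(d_H(p,p_{0,n})\le n^cr_n\mid X\big)\to0.$$
If $\alpha=s>d$, the radius $n^cr_n$ can be replaced by $cn^{-1/2+d/(4s)}$.

When $s\le d$, this applies to every prior in Theorem 1. Thus Theorem 1 cannot be deduced from a uniform Hellinger contraction theorem.

Two limitations should be noted. We treat only the exponential link, whereas [15, Theorem 1] allows log-Lipschitz links. Also, the adaptation in Theorem 3 is by a data-driven scale and not by a hyperprior.

### Method

We use neither tests nor a prior mass condition. Instead we integrate by parts against the posterior. The resulting Stein-type identity is a posterior analogue of the optimality conditions for $\ell^1$-penalised maximum entropy estimation [13]. A related device is used for Laplace priors in linear regression in [8].

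We apply the identity with a spatial weight attached to a locally refined mesh. The refinement is in the spirit of Birman and Solomyak [6], and the commutator estimates are in the spirit of local finite element analysis [19]. The rule $\hat\jmath$ is of Goldenshluger–Lepski type [16].

Constants $C,c$ may depend on the basis, on $d,\alpha,s,R,M$, and on the constants implicit in the choice of $\tau$. In Section 3 they depend only on $\alpha$ and $d$.

## 2. Integration by parts

Write $\tau=n^{-1/2}b^{-\alpha-d/2}$ with $b\le1$, and set
$$\varepsilon=(nb^d)^{-1/2},\quad t_l=2^lb,\quad\sigma_l=n^{-1/2}t_l^{-\alpha-d/2},\quad\lambda_l=(n\sigma_l)^{-1},\quad\mu_l=2^{-ld/2}\lambda_l.$$
Then $\sigma_l$ is the prior scale at level $l$, and
$$2^{ld/2}\sigma_l=\varepsilon t_l^{-\alpha},\qquad2^{ld/2}\lambda_l=\varepsilon t_l^{\alpha+d},\qquad\mu_l=\varepsilon b^dt_l^\alpha=\frac{t_l^\alpha}{n\varepsilon}.\tag{2}$$
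We write $t_k,\sigma_k,\lambda_k,\mu_k$ for the values at level $l_k$. Put
$$\zeta_k=\langle\mathbb P_n-p_0,\psi_k\rangle,\qquad Y_k=\langle p-\mathbb P_n,\psi_k\rangle,\qquad Y_k^+=(|Y_k|-\lambda_k)_+.$$

Let $N=\sum_l2^{ld/2}\max_{l_k=l}|\theta_k|$. Then $\sum_k|\theta_k\psi_k|\le CN$ and $|\log p|\le CN$. The maximum of the $|\xi_k|$ at level $l$ has exponential Orlicz norm at most $C(l+2)$. Hence
$$\int e^{N/\tau'}d\Pi\le2\quad\text{for }\tau'=C\tau.\tag{3}$$
By Fubini's theorem, for Lebesgue-almost every sample the posterior is well defined and $N$ has all posterior moments. We consider only such samples.

Write $\partial_k=\partial/\partial\theta_k$ and
$$\mathcal L_k\phi=(Y_k+\lambda_k\operatorname{sgn}\theta_k)\phi-n^{-1}\partial_k\phi.$$
The posterior density of $\theta_k$ given the other coordinates has the bounded logarithmic derivative $-n(Y_k+\lambda_k\operatorname{sgn}\theta_k)$. One-dimensional integration by parts therefore gives
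$$E^X\mathcal L_k\phi=0\tag{4}$$
whenever $\phi$ is locally Lipschitz in $\theta_k$ and both $\phi$ and $\partial_k\phi$ are posterior integrable. We use two test functions.

**Moment matching.** Take $\phi=\operatorname{sgn}(Y_k)(Y_k^+)^{m-1}$ with $m\ge2$. Since $0\le\partial_kY_k\le\int p\psi_k^2$, we get (with $0^0=1$)
$$E^X(Y_k^+)^m\le\frac{m-1}nE^X\Big[(Y_k^+)^{m-2}\int p\psi_k^2\Big].\tag{5}$$

**Smooth thresholding.** For $0<\rho\le1$ let
$$\Phi_\rho(z)=4\operatorname{sgn}(z)\log(1-\rho+\rho e^{|z|/4}).$$
This $C^1$ function has the sign of $z$, and
$$0\le|z|-|\Phi_\rho(z)|\le4\log(1/\rho),\qquad\Phi_\rho'=1-(1-\rho)e^{-|\Phi_\rho|/4}\le\rho+|\Phi_\rho|/4.$$
For $t_k\ge1$ put $\rho_k=t_k^{-d-1}$ and $\tilde\theta_k=\sigma_k\Phi_{\rho_k}(\theta_k/\sigma_k)$. By (W1) and (2),
$$\sum_{t_k\ge1}\frac{\rho_k}n\le C\varepsilon^2,\qquad\sum_{t_k\ge1}|\theta_k-\tilde\theta_k||\psi_k|\le C\varepsilon\sum_{t_l\ge1}t_l^{-\alpha}\log t_l\le C\varepsilon.\tag{6}$$
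If a function $q$ satisfies $|\langle\mathbb P_n-q,\psi_k\rangle|\le\lambda_k/2$, the bound on $\Phi'_\rho$ gives
$$\mathcal L_k\tilde\theta_k\ge\tilde\theta_k\langle p-q,\psi_k\rangle+\tfrac14\lambda_k|\tilde\theta_k|-\rho_k/n.\tag{7}$$

## 3. Proof of Theorem 2

Each dyadic cube of level $l$ carries $2^d-1$ Haar wavelets. The constant basis function plays no role, and we omit its index.

Mark a cube of level $l$ if $t_l<1$, or if one of its wavelets has $|\langle\mathbb P_n,\psi_k\rangle|>\lambda_l/2$. Only finitely many cubes are marked, because $\mu_l\to\infty$. Let $\mathcal A$ index the wavelets of the marked cubes and of their ancestors. The projection $K$ onto the constants and these wavelets is the conditional expectation for a finite dyadic partition.

**Size of $\mathcal A$.** If $|\langle\mathbb P_n,\psi_k\rangle|>\lambda_k/2$, then $|\langle p_0,\psi_k\rangle|$ or $|\zeta_k|$ exceeds $\lambda_k/4$. In that case
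$$\mu_k\le4\cdot2^{-l_kd/2}|\langle p_0,\psi_k\rangle|+16\cdot2^{-l_kd}\zeta_k^2/\mu_k.\tag{8}$$
Let $\beta=\sum_{t_l\ge1}\|p_0-K_lp_0\|_1$, so that $\sum_{t_k\ge1}2^{-l_kd/2}|\langle p_0,\psi_k\rangle|\le C\beta$. Put $z_k=2^{-l_kd/2}(Y_k^++|\zeta_k|)$. By (5) with $m=2$,
$$\mathbb E\sum_{l_k=l}z_k^2\le\frac{2\cdot2^{-ld}}n\,\mathbb E\int(p+p_0)\sum_{l_k=l}\psi_k^2\le\frac Cn.$$
By (2) and Cauchy–Schwarz it follows that
$$\mathbb E\sum_{t_k\ge1}z_k^2/\mu_k\le C\varepsilon,\qquad\mathbb E\sum_{t_k<1}(z_k+\mu_k)\le C\varepsilon.\tag{9}$$
Since $\mu_l$ grows geometrically, adding ancestors multiplies the sum of $\mu_l$ over marked cubes by at most a constant. Thus (8) and (9) give $E_0\sum_{\mathcal A}\mu_k\le C(\varepsilon+\beta)$.

**The part inside $\mathcal A$.** We have $\|K(p-p_0)\|_1\le\sum_{\mathcal A}(\mu_k+z_k)$. Using (9), and $z_k\le\mu_k+z_k^2/\mu_k$ for $t_k\ge1$, we get $\mathbb E\|K(p-p_0)\|_1\le C(\varepsilon+\beta)$.

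**The part outside $\mathcal A$.** Summing the Haar series gives $\|p_0-Kp_0\|_1\le C\beta$. Next let $\tilde w=\sum_{k\notin\mathcal A}\tilde\theta_k\psi_k$. Sum (7) with $q=0$ over $k\notin\mathcal A$, and use (4) and (6):
$$E^X\langle p-Kp,\tilde w\rangle=E^X\langle p,\tilde w\rangle\le C\varepsilon^2.$$
By (6), $|w-Kw-\tilde w|\le C\varepsilon$. The function $p-Kp$ is orthogonal to all functions constant on the cells of the partition. Pinsker's inequality, applied in both directions, therefore gives
$$\langle p-Kp,w-Kw\rangle=\int(p-Kp)\log\frac p{Kp}\ge\|p-Kp\|_1^2.$$
Hence $E^X\|p-Kp\|_1^2\le C\varepsilon^2+C\varepsilon E^X\|p-Kp\|_1$, and so $E^X\|p-Kp\|_1\le C\varepsilon$. The triangle inequality finishes the proof. ∎

## 4. Preliminary bounds

For smooth wavelets the projection is not a conditional expectation, and a localisation argument is needed.

In Sections 4, 5, 6 and 8 we assume that $p_0\le M$, that $n$ is large, and that $b\asymp n^{-1/(2s+d)}$. This is the choice of $\tau$ in Theorem 1, and it gives $\varepsilon\asymp b^s\asymp r_n$. An event is *negligible* if its probability is $O(n^{-m})$ for every $m$, uniformly in $p_0$.

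Let $L$ be the least integer with $\varepsilon t_L^{\alpha+d}\ge1$. Then $2^{Ld}/n=\varepsilon^2t_L^d\le C\varepsilon$. With $Q$ ranging over the dyadic cubes of level $L$, define
$$U=2^{Ld}\max_Q\int_Qp,\qquad V_l=n2^{-ld}\sum_{l_k=l}\zeta_k^2,\qquad V=\sum_la_lV_l,$$
where $a_l=\min(t_l^{d/2},t_l^{-\alpha/2})$. Note that $\sum_la_l\le C$.

**Lemma 5.** There is $C_1$ such that, with $G=\{U\le2C_1\}$, the following hold outside a negligible set of samples:

1. $E^X[(1+N)\mathbf 1_{G^c}]\le\varepsilon^3$.
2. $\sum_{l_k<L}|\zeta_k\psi_k|\le\varepsilon^{1/8}$ on $\Omega$.
3. $|\zeta_k|\le\lambda_k/4$ whenever $t_k\ge(\log n)^{2/\alpha}$.

Moreover, $E_0(V-C)_+\to0$ uniformly in $p_0$, for some $C$.

*Proof.* Let $Q$ have level $L$ and centre $x_Q$, and put $f(x)=\exp(-c2^L|x-x_Q|)$. For small $c$, (W2) gives $|K_Lf-f|\le f/2$. Hence
$$\int_Qp\le C\int p\,K_Lf=C\int f\,K_Lp\le C2^{-Ld}\|K_Lp\|_\infty.$$
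Now $K_Lp=K_Lp_0+\sum_{l_k<L}(Y_k+\zeta_k)\psi_k$, and $\sum_{l<L}2^{ld/2}\lambda_l\le C$. Therefore
$$U\le C_1(1+Z),\qquad Z=2^{Ld/2}\max_{l_k<L}(Y_k^++|\zeta_k|).$$

Write $\|\cdot\|_{(m)}$ for the $m$th moment norm under $\mathbb E$. For $l_k<L$ we have $\int p\psi_k^2\le CU$, so (5) and Hölder's inequality give $\|Y_k^+\|_{(m)}^2\le C_m\|U\|_{(m)}/n$. Bernstein's inequality gives $\|\zeta_k\|_{(m)}^2\le C_m/n$. Thus
$$\|Z\|_{(m)}\le C_m\varepsilon^{1/2}n^{1/m}(1+\|Z\|_{(m)})^{1/2}.$$
As $Z$ is bounded for each $n$, this implies $\|Z\|_{(m)}\le C_m\varepsilon^{1/4}$ for all large $m$. Markov's inequality proves part 2. It also shows that $G^c$ is negligible under the joint law.

By (3) and Jensen's inequality, $\int\prod_ip(X_i)\,d\Pi\ge e^{-Cn\tau'}$. Since $\int pp_0\le M$, we get $\mathbb Ee^{N/\tau'}\le2M^ne^{Cn\tau'}$. Concavity of $(1+\log x)^2$ on $[1,\infty)$ then gives $\mathbb EN^2\le n^C$. Cauchy–Schwarz and Markov's inequality prove part 1.

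For $t_k\ge1$, Bernstein's inequality gives
$$P_0(|\zeta_k|>\lambda_k/4)\le2\exp\{-c\min(n\lambda_k^2,n\mu_k)\}\le2e^{-ct_k^\alpha}.$$
A union bound proves part 3.

Finally, let $\bar\psi_k=\psi_k-\langle p_0,\psi_k\rangle$ and write
$$V_l=n^{-1}2^{-ld}\sum_{i,j}\sum_{l_k=l}\bar\psi_k(X_i)\bar\psi_k(X_j).$$
The terms with $i=j$ contribute at most $C$. The remainder has second moment at most $2\cdot2^{-2ld}\sum_{l_k=l_{k'}=l}\operatorname{Cov}_{p_0}(\psi_k,\psi_{k'})^2$. This is at most $C2^{-ld}$, because the covariance matrix has operator norm at most $M$. So $E_0(V-C)_+\le C\sum_la_l2^{-ld/2}\le Cb^{d/2}\log n$. ∎

## 5. A weighted posterior inequality

### Meshes

A *mesh* is an $\eta$-Lipschitz function $h:\Omega\to(0,b]$, where $\eta\le1/(8A)$. Call $k$ *active* if $2^{-l_k}>h(x_k)$. Let $\mathcal A$ be the finite set of active indices, and let $K$ be the projection onto their span. This span contains the constants, and every inactive $k$ has $t_k\ge1$. Define
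$$\omega=\varepsilon^{-1}(h/b)^{\alpha+d}\le\varepsilon^{-1},\qquad Tf(x)=h(x)^{-d}\int_{B(x,4Ah(x))}f.$$
The constants in (10)–(14) do not depend on $h$ or $\eta$.

If $x\in I_k$, then $|h(x)-h(x_k)|\le2^{-l_k}/8$. So for $x\in I_k$,
$$k\in\mathcal A\Rightarrow2^{-l_k}>h(x)/2,\qquad k\notin\mathcal A\Rightarrow2^{-l_k}<2h(x).\tag{10}$$
Choose $j$ with $h(x)\le2^{-j}<2h(x)$. By (10), $K(x,\cdot)$ differs from $K_j(x,\cdot)$ only by terms of levels $j$ and $j+1$. Hence
$$|K(y,x)|=|K(x,y)|\le Ch(x)^{-d}\mathbf 1\{|x-y|\le4Ah(x)\},\qquad|Kf|\le CT|f|.\tag{11}$$
For $|x-y|\le4Ah(x)$ we have
$$\frac12\le\frac{h(y)}{h(x)}\le\frac32,\qquad|\omega(y)-\omega(x)|\le C\eta\,\omega(x)\frac{|x-y|}{h(x)}.\tag{12}$$
By Fubini's theorem, for $f\ge0$,
$$\int Tf\asymp\int f,\qquad\int\omega\,Tf\le C\int\omega f.\tag{13}$$

If $k$ is active, (10) gives $\omega\le C\varepsilon^{-1}\min(1,t_k^{-\alpha-d})$ on $I_k$. Also $\sum_{l_k=l}\zeta_k^2=\varepsilon^2t_l^dV_l$. Minkowski's inequality over levels therefore gives, for every mesh,
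$$\int\omega\,|K(\mathbb P_n-p_0)|^2\le C\varepsilon\Big(\sum_la_lV_l^{1/2}\Big)^2\le C\varepsilon V.\tag{14}$$

### The inequality

**Proposition 6.** For every $M'$ there are $\eta\in(0,1/(8A)]$, $\gamma\in(0,1)$ and $C$ with the following property. Fix a sample satisfying Lemma 5(1). Let $h$ be an $\eta$-Lipschitz mesh, let $g=Kg$, and let $q>0$ be a measurable function, with $|g|\le M'$ and $|\log q|\le M'$. All three may depend on the sample. Assume:

* **(a)** $|\langle\mathbb P_n-q,\psi_k\rangle|\le\lambda_k/2$ for all $k\notin\mathcal A$.
* **(b)** $F:=|K(\mathbb P_n-q)|+1/\omega\le\gamma$ on $\Omega$.

Put
$$\mathcal D=\int\omega(p-q)\log\frac pq,\qquad\mathcal E=\int\omega\{F^2+(g-\log q)^2\}.$$
Then
$$E^X\mathcal D\le C\mathcal E,\qquad E^X\|p-q\|_1\le C\mathcal E,\qquad\Pi(\|p-q\|_1>C\mathcal E\mid X)\le C(\varepsilon+b^d).$$

*Proof.* Until $\eta$ and $\gamma$ are chosen, constants do not depend on them. Note that $\mathcal E\ge\int1/\omega\ge\varepsilon$, and that (b) implies $h>2^{-L}$. Put $u=\log p-g$. For inactive $k$ we have $\langle u,\psi_k\rangle=\theta_k$.

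**Step 1: elementary inequalities.** The function $H(t)=t^2/(1+|t|)$ is even and convex, and $H(at)\le a^2H(t)$ for $a\ge1$. Also
$$z(e^z-1)\ge\max\{H(z),H(e^z-1)\}.$$
Apply this with $z=\log(p/q)$. Using the bounds on $q$, Jensen's inequality and (13), we obtain
$$\int\omega\big\{H(p-q)+H(u)+H(T|p-q|)+H(T|u|)\big\}\le C(\mathcal D+\mathcal E).\tag{15}$$
Treating $t\le1$ and $t>1$ separately gives
$$at\le2\delta H(t)+a^2/\delta\qquad(0\le a\le\delta,\ t\ge0).\tag{16}$$
In particular, $at\le C\{H(a)+H(t)\}$ when $a$ is bounded by a constant. Taking $a=1/\omega$ and $\delta=1$ in (16), and multiplying by $\omega$, gives
$$\|p-q\|_1+\|u\|_1\le C(\mathcal D+\mathcal E).\tag{17}$$

**Step 2: the test functions.** Write $\omega_k=\omega(x_k)$, and define
$$v_k=\begin{cases}\langle\omega Ku,\psi_k\rangle,&k\in\mathcal A,\\ \omega_k\tilde\theta_k,&k\notin\mathcal A,\end{cases}\qquad v=\sum_kv_k\psi_k,\qquad\mathcal S=\sum_{k\notin\mathcal A}\lambda_k|v_k|.$$
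Both $\sum_k|v_k\psi_k|$ and $\mathcal D$ are at most $C\varepsilon^{-1}(1+N)$.

For active $k$ we have $\partial_kKu=\psi_k-\langle p,\psi_k\rangle$. Since $\omega h^{-d}\le\varepsilon^{-1}b^{-d}=n\varepsilon$, (11) gives
$$\sum_{\mathcal A}\partial_kv_k=\int\omega(x)K(x,x)\,dx-\int p\,K\omega\le Cn\varepsilon.$$
By (2) and (10), $\sum_{\mathcal A}\lambda_k|\psi_k|\le C/\omega$. So the function
$$f_1=K(\mathbb P_n-q)-\sum_{\mathcal A}\lambda_k\operatorname{sgn}(\theta_k)\psi_k$$
satisfies $|f_1|\le CF$. By (11), (15) and (16) with $\delta=\gamma$, we have $|\langle f_1,\omega Ku\rangle|\le C\gamma\mathcal D+C\mathcal E/\gamma$. Therefore
$$\sum_{\mathcal A}\mathcal L_kv_k\ge\sum_{\mathcal A}v_k\langle p-q,\psi_k\rangle-C\gamma\mathcal D-C\mathcal E/\gamma.\tag{18}$$

Let $\Psi=\int\{(p-q)^2+\varepsilon^2\}^{1/2}$ and $\varphi=\chi(\Psi)$, where $\chi:\mathbb R\to[0,1]$ is $C^1$ with bounded derivative. Since $\sum_kv_k\partial_kp=p(v-\int pv)$,
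$$\Big|\sum_kv_k\partial_k\varphi\Big|\le2\|\chi'\|_\infty\int p|v|.$$
By (4), $E^X[\varphi\mathcal L_kv_k]=n^{-1}E^X[v_k\partial_k\varphi]$. Insert (18) for the active indices and $\omega_k$ times (7) for each inactive index, then sum. By (6), $\sum_{k\notin\mathcal A}\omega_k\rho_k/n\le C\varepsilon$. Monotone convergence applies to $\mathcal S$ and dominated convergence to the other series. We obtain
$$E^X\big[\varphi\{\langle p-q,v\rangle+\mathcal S/4\}\big]\le CE^X\big[\varphi\{\gamma\mathcal D+\mathcal E/\gamma\}\big]+\frac{2\|\chi'\|_\infty}nE^X\!\int p|v|.\tag{19}$$
Taking $\chi=1$ shows in particular that $E^X\mathcal S<\infty$.

**Step 3: $v$ is close to $\omega\log(p/q)$.** We have $v=\omega\log(p/q)+\omega z+v'+v''$, where
$$z=\log q-g-\sum_{k\notin\mathcal A}(\theta_k-\tilde\theta_k)\psi_k,\qquad v'=K(\omega Ku)-\omega Ku,\qquad v''=\sum_{k\notin\mathcal A}(\omega_k-\omega)\tilde\theta_k\psi_k.$$

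By (6), $|z|\le C_2$ for a constant $C_2$, and $\int\omega z^2\le C\mathcal E$. Where $\log(p/q)\ge4C_2$ we have $|p-q||z|\le\frac14(p-q)\log(p/q)$. Elsewhere $(p-q)^2\le C(p-q)\log(p/q)$, and Young's inequality applies. Thus
$$\int\omega|p-q||z|\le\mathcal D/4+C\mathcal E.\tag{20}$$

Next, $v'(x)=\int K(x,y)\{\omega(y)-\omega(x)\}Ku(y)\,dy$. For inactive $k$ put $\kappa_k=2^{-l_k}/h(x_k)\le1$. By (11) and (12), for any $f\ge0$,
$$\int f|v'|\le C\eta\int\omega\,Tf\;T|u|,\qquad\int f|v''|\le C\eta\sum_{k\notin\mathcal A}\kappa_k|v_k|\,2^{l_kd/2}\int_{I_k}f.\tag{21}$$
Using $|\tilde\theta_k|\le|\langle u,\psi_k\rangle|$, (10) and (12), we also have
$$|v_k|\le C\omega_k2^{l_kd/2}\int_{I_k}|u|\quad(k\notin\mathcal A),\qquad\sum_{k\notin\mathcal A}\kappa_k\omega_k\mathbf 1_{I_k}\le C\omega.\tag{22}$$
Taking $f=1$ in (21), and using (22), (6) and (17), gives
$$\|v\|_1\le C\varepsilon^{-1}(\|u\|_1+\varepsilon)\le C\varepsilon^{-1}(\mathcal D+\mathcal E).\tag{23}$$

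Now take $f=|p-q|$ and work on $G$. There, $\int_{B(x,r)}f\le C\max(r,2^{-L})^d$ for all $x$ and $r$. We bound the contributions to (21) in three groups.

* *The term $v'$.* Since $h>2^{-L}$, we have $Tf\le C$. By (15) and (16), $\int f|v'|\le C\eta(\mathcal D+\mathcal E)$.
* *Terms of $v''$ with $l_k>L$.* Here $\int_{I_k}f\le C2^{-Ld}\le C\mu_L\le C\mu_k$. These terms contribute at most $C\eta\mathcal S$.
* *Terms of $v''$ with $l_k\le L$.* Here $2^{l_kd}\int_{I_k}f\le C$. By (22), (16) and Jensen's inequality,
$$|v_k|\,2^{l_kd/2}\int_{I_k}f\le C\omega_k\int_{I_k}\{H(f)+H(u)\}.$$
By (22) and (15), these terms contribute at most $C\eta(\mathcal D+\mathcal E)$.

Off $G$ we use $|v'|+|v''|\le C\varepsilon^{-1}(1+N)$. Choosing $\eta$ small and adding (20), we conclude that
$$\int|p-q|\,\Big|v-\omega\log\frac pq\Big|\le\frac{\mathcal D}2+\frac{\mathcal S}8+C\mathcal E+C\varepsilon^{-1}(1+N)\mathbf 1_{G^c}.\tag{24}$$

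**Step 4: conclusion.** Insert (24) in (19), choose $\gamma$ small, and use Lemma 5(1):
$$E^X[\varphi(\mathcal D+\mathcal S)]\le C\mathcal E\,E^X\varphi+C\varepsilon^2+\frac{C\|\chi'\|_\infty}nE^X\!\int p|v|.\tag{25}$$
With $\chi=1$ this gives $E^X(\mathcal D+\mathcal S)\le C\mathcal E$. Together with (17), this proves the first two claims.

Since $p\le|p-q|+C$, (23) and (24) now give $E^X\int p|v|\le C\mathcal E/\varepsilon$. By (17), $\Psi\le C(\mathcal D+\mathcal E)$. So (25) yields, for a constant $C_3$,
$$E^X[\varphi\Psi]\le C_3\mathcal E\,E^X\varphi+C\varepsilon^2+C\|\chi'\|_\infty\mathcal E/(n\varepsilon).$$
Choose $\chi$ equal to $0$ below $2C_3\mathcal E$ and to $1$ above $3C_3\mathcal E$, with $\|\chi'\|_\infty\le C/\mathcal E$. The left side is then at least $2C_3\mathcal E\,E^X\varphi$. Since $\mathcal E\ge\varepsilon$,
$$E^X\varphi\le C\varepsilon+C/(n\varepsilon^2)=C(\varepsilon+b^d).$$
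As $\|p-q\|_1\le\Psi$, the third claim follows. ∎

## 6. Proof of Theorem 1

We use the following composition theorem [5, Theorem 2.87]. If $s>0$ and $\Lambda$ is smooth with $\Lambda(0)=0$, then on $\mathbb R^d$
$$\|\Lambda\circ f\|_{B^s_{1\infty}}\le C(\Lambda,s,\|f\|_\infty)\|f\|_{B^s_{1\infty}}.$$
It transfers to $\Omega$ through Stein's extension operator, which is bounded on both $L^\infty$ and $B^s_{1\infty}$. See [7, 9] for Besov spaces on domains and their wavelet norms.

Take $\Lambda=\log$ on $[1/M,M]$. Then $w_0=\log p_0$ satisfies $\|w_0\|_{B^s_{1\infty}}\le C$, and so
$$\Delta_l:=\sum_{l_k\ge l}|\langle w_0,\psi_k\rangle\psi_k|\quad\text{satisfies}\quad\int\Delta_l\le C2^{-ls}.\tag{26}$$
By (11) there is $M'\ge\log M$ with $|Kw_0|\le M'$ for every mesh. Take $\eta,\gamma$ from Proposition 6 for this $M'$, and fix a sample satisfying parts 1–3 of Lemma 5. Two small constants, first $\delta$ and then $\gamma'$, are chosen below.

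**The mesh.** For levels $l$ with $t_l\ge1$, call the pair $(y,l)$ a *mark* in either of two cases:

* *Rough cube:* $y$ is the centre of a dyadic cube of level $l$, and $\int_{B(y,65A2^{-l})}\Delta_{l-4}>\delta\mu_l$.
* *Noisy index:* $(y,l)=(x_k,l_k)$ for some $k$ with $|\zeta_k|>\lambda_k/4$.

By bounded overlap, (26) and (2),
$$\sum_{\text{marks}}\mu_l\le\frac C\delta\sum_{t_l\ge1}2^{-ls}+16\sum_{t_k\ge1}\frac{\mu_k\zeta_k^2}{\lambda_k^2}\le\frac{Cb^s}\delta+16\varepsilon V.$$
Put $h_*=b(\varepsilon/\gamma')^{1/(\alpha+d)}$, which is less than $b$ for large $n$, and define
$$h(x)=\max\Big[h_*,\ \min\Big\{b,\ \inf_{\text{marks }(y,l)}\big(2^{-l-1}+\eta|x-y|\big)\Big\}\Big].$$
This is a mesh with $1/\omega\le\gamma'$. Because $\alpha>0$,
$$\int\frac1\omega\le\varepsilon+\sum_{\text{marks}}\int_{\mathbb R^d}\frac{\varepsilon b^{\alpha+d}\,dx}{(2^{-l-1}+\eta|x-y|)^{\alpha+d}}\le\varepsilon+C\sum_{\text{marks}}\mu_l\le C_\delta\,\varepsilon(1+V).\tag{27}$$

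**The comparison function.** Set $g=Kw_0$. Let $q=e^g$ on $\{h>h_*\}$ and $q=p_0$ on $\{h=h_*\}$. We claim that
$$T|p_0-q|\le C\delta/\omega,\tag{28}$$
with $C$ independent of $\delta$ and $\gamma'$.

Fix $x$ and let $B=B(x,4Ah(x))$. If $h=h_*$ throughout $B$, the left side of (28) vanishes at $x$. Otherwise pick $x'\in B$ with $h(x')>h_*$. Choose $l$ with $h(x)/8<2^{-l}\le h(x)/4$, and take a dyadic cube of level $l$ containing $x'$, with centre $y$.

This cube is not rough. If it were, we would have $h(x')\le2^{-l}\le h(x)/4$, contradicting (12). Moreover $B\subset B(y,65A2^{-l})$. By (10) and (12), every inactive $k$ with $I_k\cap B\ne\emptyset$ has $2^{-l_k}<3h(x)$, hence $l_k\ge l-4$. Therefore
$$\int_B|p_0-q|\le e^{M'}\int_B|w_0-g|\le e^{M'}\int_B\Delta_{l-4}\le e^{M'}\delta\mu_l\le C\delta\,\frac{h(x)^d}{\omega(x)}.$$
This proves (28).

**Condition (a).** For inactive $k$ we have $h(x_k)\ge2^{-l_k}$. Applying (28) at $x_k$ gives
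$$|\langle p_0-q,\psi_k\rangle|\le C\delta\,2^{l_kd/2}\varepsilon b^{\alpha+d}h(x_k)^{-\alpha}\le C\delta\lambda_k.$$
Fix $\delta$ so that this is at most $\lambda_k/4$.

By Lemma 5(3), a noisy index has $2^{-l_k}>b(\log n)^{-2/\alpha}$, and this exceeds $h_*$ for large $n$. Hence $h(x_k)\le\max(h_*,2^{-l_k-1})<2^{-l_k}$, so every noisy index is active. This proves (a).

**Condition (b).** By (11) and (28),
$$F\le C/\omega+|K(\mathbb P_n-p_0)|.\tag{29}$$
For $\gamma'<1$ all active levels are below $L$, so Lemma 5(2) gives $F\le C\gamma'+\varepsilon^{1/8}$. Fix $\gamma'$ so small that (b) holds for large $n$.

**Conclusion.** The bounded function $g-\log q$ vanishes except where $1/\omega=\gamma'$. Hence $\int\omega(g-\log q)^2\le C\int1/\omega$. By (13) and (28), also $\|p_0-q\|_1\le C\int1/\omega$. With (14), (27) and (29), this gives
$$\mathcal E+\|p_0-q\|_1\le C\varepsilon(1+V).$$
By Proposition 6, outside a negligible set of samples,
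$$E^X\|p-p_0\|_1\le C\varepsilon(1+V),\qquad\Pi\big(\|p-p_0\|_1>C\varepsilon(1+V)\mid X\big)\le C(\varepsilon+b^d).$$
On the exceptional set, and for bounded $n$, use $\|p-p_0\|_1\le2$. Since $\varepsilon\asymp r_n$ and $E_0(V-C)_+\to0$ uniformly, both assertions follow. ∎

## 7. Proof of Theorem 3

Let $W_i=\|K_i(\mathbb P_n-p_0)\|_1$. Then
$$E_0W_i\le\Big\{\frac1n\int K_i(x,x)p_0(x)\,dx\Big\}^{1/2}\le C_0\varepsilon_i.$$
Changing one observation changes $W_i$ by at most $2C_0/n$. By McDiarmid's inequality, $W=\max_i(W_i-2C_0\varepsilon_i)_+$ satisfies
$$E_0W\le\sum_i\int_{C_0\varepsilon_i}^\infty e^{-nt^2/(2C_0^2)}dt\le Cn^{-1/2}.$$

Choose $j^*$ with $2^{j^*}\asymp n^{1/(2s+d)}$. On either class, $\beta=\sup_{i\ge j^*}\|p_0-K_ip_0\|_1\le Cr_n$. For $i\ge j^*$,
$$\|K_i\mathbb P_n-p_0\|_1\le2C_0\varepsilon_i+W+\beta.$$
Write $R_j=E^X_j\|p-p_0\|_1$. The last display gives
$$\Gamma(\hat\jmath)\le\Gamma(j^*)\le4C_0\varepsilon_{j^*}+R_{j^*}+W+\beta.$$
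Taking $i=\max(\hat\jmath,j^*)$ in the definition of $\Gamma(\hat\jmath)$, we get
$$R_{\hat\jmath}\le\Gamma(\hat\jmath)+4C_0(\varepsilon_i-\varepsilon_{\hat\jmath})+W+\beta\le R_{j^*}+8C_0\varepsilon_{j^*}+2W+2\beta.$$
Take expectations, and bound $E_0R_{j^*}$ by Theorem 1 or Theorem 2. ∎

## 8. Proof of Theorem 4

Choose a level $l=l(n)$ with $t_l\asymp n^\nu$, where $\nu>0$ is small enough that
$$\varepsilon t_l^{\alpha+d}\to0,\qquad b^{-d}t_l^{-s-\alpha}\gtrsim1.\tag{30}$$
Take $m=\lceil b^{-d}t_l^{-s-\alpha}\rceil=o(2^{ld})$ distinct indices $k_1,\dots,k_m$ of level $l$, and put
$$p_{0,n}=1+\frac{\lambda_l}4\sum_{i=1}^m\psi_{k_i}.$$
By (2) and (30), $\|p_{0,n}-1\|_\infty\to0$. The wavelets integrate to zero, so $p_{0,n}$ is a density for large $n$. Furthermore,
$$\|p_{0,n}-1\|_{B^s_{11}}\asymp m\lambda_l2^{l(s-d/2)}\asymp\varepsilon b^{-s}\asymp1,\qquad d_H(p_{0,n},1)\asymp\sqrt m\,\lambda_l\asymp\varepsilon t_l^{(\alpha+d-s)/2}.$$
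Since $\alpha>s-d$, the last quantity exceeds $\varepsilon$ by a positive power of $n$.

Apply Proposition 6 with $q=1$, $g=0$ and the constant mesh $h=b(\log n)^{-2/\alpha}$. Level $l$ is inactive, so $K(p_{0,n}-1)=0$. Outside a negligible event, (a) follows from Lemma 5(3) and (b) from Lemma 5(2). Using $d_H^2(p,1)\le\int(p-1)\log p$ and (14), we get
$$E^Xd_H^2(p,1)\le C\mathcal E/\omega\le C\varepsilon^2(\log n)^C(1+V).$$
By Markov's inequality and the triangle inequality,
$$E_0\Pi\big(d_H(p,p_{0,n})\le\tfrac12d_H(p_{0,n},1)\mid X\big)\to0.$$
This proves the first assertion.

If $\alpha=s>d$, the choice $t_l\asymp b^{-d/(2s)}$ satisfies (30), because $2s^2>d(s+d)$. It gives $d_H(p_{0,n},1)\asymp b^{s-d^2/(4s)}\asymp n^{-1/2+d/(4s)}$. ∎
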